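\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\lex}{>_{\mathrm{lex}}}
\newcommand{\rlex}{>_{\mathrm{rlex}}}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title{A counting proof of Ringel self-duality for Kra\'skiewicz-Pragacz modules}
\author{Claude}
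\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Kra\'skiewicz-Pragacz (KP) modules realize Schubert polynomials as characters of a Borel subalgebra of $\mathfrak{gl}_n$. Watanabe proved that the KP modules indexed by $S_n$ are the standard objects of a highest weight category, and that this category is its own Ringel dual. We give a short proof of both statements which assumes no earlier result on KP modules. The main point is an elementary upper bound, $2^{\binom n2}$, for the dimension of the underlying algebra. The required filtrations and isomorphisms then follow by comparing dimensions.

\section{Introduction}
Schubert polynomials can be studied through representation theory. To a permutation $w$, Kra\'skiewicz and Pragacz \cite{KP} attached a cyclic module $\cS_w$ over the Lie algebra $\fb$ of upper triangular matrices, and they proved that its character is the Schubert polynomial $\fS_w$. We call $\cS_w$ a \emph{KP module}.

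In \cite{W1,W2,W3} Watanabe studied these modules by means of highest weight categories. Let $\cC_n$ be the category of finite dimensional weight $\fb$-modules whose weights $\lambda$ satisfy $0\le\lambda_i\le n-i$. The main theorem of \cite{W3} says that $\cC_n$, a highest weight category with standard objects $\cS_w$ ($w\in S_n$), is equivalent to its Ringel dual, and that the duality functor takes $\cS_w$ to $\cS_{w_0ww_0}$. Concretely, $\cC_n$ is the module category of an algebra $A$, the exterior algebra $T$ of the space of staircase matrices is a full tilting module, and $A\cong\End(T)$.

The proof in \cite{W3} rests on three earlier theorems. The first is the character formula of \cite{KP}. The second is a presentation of $\cS_w$ by generators and relations, obtained in \cite{W1} through a long case analysis; it yields the highest weight structure. The third is the filtration of $\cS_w\otimes\cS_{s_i}$ from \cite{W2}, which is used to show that $T$ is tilting. With these in hand, $A$ and $\End(T)$ are filtered, each layer is identified with a tensor product of two KP modules, and the identifications are checked to agree. Later, Watanabe \cite[Remark 4.3]{W4} observed that explicit Pieri filtrations give another route to the highest weight structure, and Anderson \cite{And} gave a new proof of the character formula.

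Here we prove the highest weight structure (Theorem \ref{thm:hw}) and the self-duality (Theorem \ref{thm:main}) without these three theorems and without the comparison of layers. Put $d_w=\dim\cS_w$. A triangularity property of $T$ shows that $\cS_w$ fits at least $d_{w_0w}$ times into $A$, and at least $d_{ww_0}$ times into $T$. By the Cauchy identity, these copies take up at least $2^{\binom n2}$ dimensions in either case. But $\dim T=2^{\binom n2}$, and we show directly that $\dim A\le 2^{\binom n2}$. So there is room for nothing else, and $A$ and $T$ are filtered by KP modules. The same count shows that $A$ embeds in $\End(T)$ and that $\dim\End(T)\le\dim A$. From the literature we need only three classical identities for Schubert polynomials, Weyl's dimension formula, and the general theorem which defines the Ringel dual.

The algebra $A$, the module $T$ with its two actions and its bilinear form, and the embedding $\cS_{w_0ww_0}\to\Hom(\cS_w,T)$ are taken from \cite{W3}. The idea of proving a filtration by mapping its layers onto KP modules and counting dimensions appears in \cite[\S3]{W2} and \cite[\S4]{W4}, where it is applied to tensor products. What we add is its direct application to $A$ and $T$, and the bound on $\dim A$. Sources for the individual lemmas are indicated where they occur. The other results of \cite{W3}, on arbitrary order ideals of weights and on tensor products, are not treated here.

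Section \ref{sec:pre} sets up the notation and lists the quoted results. Section \ref{sec:hw} contains the dimension estimates and deduces that $\cC_n$ is a highest weight category. Section \ref{sec:dual} computes its Ringel dual.

\section{Preliminaries}\label{sec:pre}
\subsection{Schubert polynomials}
Fix $n\ge1$ and put $N=\binom n2$. For $w\in S_n$ let $I(w)=\{(i,j):i<j,\ w(i)>w(j)\}$, $\ell(w)=|I(w)|$ and $\code(w)_i=\#\{j:(i,j)\in I(w)\}$. The code is a bijection from $S_n$ onto
\[
\Lambda_n=\{\lambda\in\ZZ^n:0\le\lambda_i\le n-i\}.
\]
Write $\ol k=n+1-k$. Let $w_0$ be the permutation $k\mapsto\ol k$, and put $\ol w=w_0ww_0$ and $\rho=\code(w_0)$. Then $\code(w_0w)=\rho-\code(w)$. For the transposition $t_{pq}$ ($p<q$), we have $\ell(wt_{pq})=\ell(w)+1$ exactly when $w(p)<w(q)$ and no $r$ with $p<r<q$ satisfies $w(p)<w(r)<w(q)$.

The Schubert polynomials $\fS_w$ are obtained from $\fS_{w_0}=x^\rho$ by divided differences. We write $\fS_w(1)$ for the value at $x_1=x_2=\dots=1$.

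\begin{prop}[{\cite[(4.15), (5.10), (6.11)]{Mac}}]\label{prop:schub}\
\begin{enumerate}
\item \emph{(Monk's rule)} $x_i\fS_w=\sum_{q>i}\fS_{wt_{iq}}-\sum_{p<i}\fS_{wt_{pi}}$, summed over the transpositions of positive integers which raise the length of $w$ by one.
\item \emph{(Cauchy identity)} $\sum_{w\in S_n}\fS_w(x)\fS_{ww_0}(y)=\prod_{i+j\le n}(x_i+y_j)$.
\item $\fS_w(1)=\frac1{\ell!}\sum a_1\cdots a_\ell$, summed over the reduced words $(a_1,\dots,a_\ell)$ of $w$.
\end{enumerate}
\end{prop}

From (3) we need only that $\fS_w(1)=\fS_{w^{-1}}(1)>0$. Together with (2), this gives
\begin{equation}\label{eq:cauchy}
\sum_{w\in S_n}\fS_w(1)\fS_{ww_0}(1)=\sum_{w\in S_n}\fS_w(1)\fS_{w_0w}(1)=2^N .
\end{equation}

\subsection{Kra\'skiewicz-Pragacz modules}
Let $K$ be a field of characteristic zero. Let $\fb$ be the Lie algebra of upper triangular $n\times n$ matrices over $K$, with matrix units $e_{pq}$, diagonal subalgebra $\fh$ and enveloping algebra $U$. A \emph{weight module} is a $\fb$-module $M$ which is the direct sum of its $\fh$-weight spaces $M_\lambda$ ($\lambda\in\ZZ^n$). The one-dimensional module of weight $\lambda$ is denoted by $K_\lambda$. All $\Hom$ and $\End$ spaces are taken over $\fb$. \emph{A permutation used as a weight stands for its code}; thus $M_w=M_{\code(w)}$.

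Let $\cC_n$ be the category of finite dimensional weight modules with weights in $\Lambda_n$. The functor $M^\dagger=M^*\otimes K_\rho$ is an exact contravariant involution of $\cC_n$, and it turns the weight $w$ into $w_0w$.

Let $A$ be the quotient of $U$ by the two-sided ideal generated by those polynomials in $U(\fh)=K[\fh^*]$ which vanish on $\Lambda_n$. The indicator functions of the points of $\Lambda_n$ give orthogonal idempotents $p_v\in A$ ($v\in S_n$) with sum $1$, and $p_vM=M_v$ for every $A$-module $M$. Hence $\cC_n$ is the category of finite dimensional $A$-modules. Put $P_v=Ap_v$, so that $A=\bigoplus_vP_v$ and $\Hom(P_v,M)=M_v$. The weight spaces of $P_v$ other than $(P_v)_v=Kp_v$ add up to its unique maximal submodule. So the simple $A$-modules are the $K_v$, and $P_v$ is the projective cover of $K_v$.

Let $Y=\{(i,j):i,j\ge1,\ i+j\le n\}$ be the staircase, where $i$ is the row and $j$ the column. Let $V$ have a basis $u_{ij}$ indexed by $Y$. There are two commuting actions of $\fb$ on $V$,
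\[
e_{pq}u_{ij}=\delta_{qi}u_{pj},\qquad e'_{pq}u_{ij}=\delta_{qj}u_{ip},
\]
and they extend by derivations to $T=\bigwedge V$. We regard $T$ as a $\fb$-module through the first action, and write $x'\in\End(T)$ for the second action of $x\in U$. The transposition $u_{ij}\mapsto u_{ji}$ induces an involution of $T$ which interchanges the two actions.

The products $u_D=\bigwedge_{(i,j)\in D}u_{ij}$ ($D\subset Y$, factors in a fixed order) form a basis of $T$, so $\dim T=2^N$. The weights of $u_D$ for the two actions are the row sums and the column sums of $D$. Both lie in $\Lambda_n$, so both actions factor through $A$. For $w\in S_n$ put
\[
J(w)=\{(i,\ol j):(i,j)\in I(w)\},\qquad u_w=u_{J(w)},\qquad \cS_w=Uu_w,\qquad d_w=\dim\cS_w .
\]
The module $\cS_w$ is the \emph{KP module} of $w$; its generator $u_w$ has weight $w$. The complement of $J(w)$ in $Y$ is $J(w_0w)$, and the transpose of $J(w)$ is $J(\ol w)$. The latter shows that
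\begin{equation}\label{eq:transpose}
\{x'u_w:x\in U\}\cong\cS_{\ol w}\quad\text{as a module for the second action.}
\end{equation}

Let $\langle s,t\rangle$ be the coefficient of $u_Y$ in $s\wedge t$. This form is nondegenerate. Under either action, $x\in\fb$ multiplies $u_Y$ by $\rho(x)=\sum_i(n-i)x_{ii}$. Therefore $\langle xs,t\rangle=\langle s,(\rho(x)-x)t\rangle$, and likewise for $x'$. In particular $T\cong T^\dagger$. Let $\phi_w\in T^*$ be the coefficient of $u_w$. Since $\phi_w=\pm\langle-,u_{w_0w}\rangle$, the same relations and \eqref{eq:transpose} give
\begin{equation}\label{eq:forms}
\dim\{\phi_w\circ x:x\in U\}=d_{w_0w},\qquad \dim\{\phi_w\circ x':x\in U\}=d_{ww_0}.
\end{equation}

\subsection{Highest weight categories}
We use the notion of Cline, Parshall and Scott \cite{CPS} in the form adopted in \cite{W3}.

\begin{defn}\label{def:hw}
Let $\cC$ be the category of finite dimensional modules over a finite dimensional $K$-algebra. Suppose that the simple modules are indexed by a poset $\Lambda$, and denote their projective covers by $P(\lambda)$. We call $\cC$ a \emph{highest weight category} with \emph{standard objects} $\Delta(\lambda)$ if
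\begin{enumerate}
\item $\Hom_\cC(\Delta(\lambda),\Delta(\mu))\ne0$ implies $\lambda\le\mu$;
\item $\End_\cC(\Delta(\lambda))=K$;
\item $\Delta(\lambda)$ is the quotient of $P(\lambda)$ by a submodule filtered by objects $\Delta(\mu)$ with $\mu>\lambda$.
\end{enumerate}
\end{defn}

An object $M$ is \emph{tilting} if it is filtered by standard objects and $\Ext^1_\cC(\Delta(\lambda),M)=0$ for all $\lambda$. It is a \emph{full} tilting object if, in addition, every indecomposable tilting object is a direct summand of it.

\begin{prop}[Ringel \cite{Rin}; see also {\cite[Appendix]{Don}}]\label{prop:ringel}
Direct summands of tilting objects are tilting, and up to isomorphism there are exactly $|\Lambda|$ indecomposable tilting objects. For a full tilting object $M$, the category $\cC^\vee$ of finite dimensional left $\End_\cC(M)$-modules does not depend on $M$ up to equivalence. Put $F=\Hom_\cC(-,M)$. Then $\cC^\vee$ is a highest weight category with poset $\Lambda^{\mathrm{op}}$ and standard objects $F\Delta(\lambda)$, and
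$\Ext^i_\cC(X,X')\cong\Ext^i_{\cC^\vee}(FX',FX)$ for all $i\ge0$ whenever $X$ and $X'$ are filtered by standard objects.
\end{prop}

The category $\cC^\vee$ is the \emph{Ringel dual} of $\cC$.

\section{KP modules and highest weight categories}\label{sec:hw}
For permutations $x\ne y$, write $x\lex y$ (resp.\ $x\rlex y$) if $x(k)>y(k)$ at the first (resp.\ last) position $k$ where they differ. As in \cite{W3}, order $S_n$ by
\[
v\prec w\iff \ell(v)=\ell(w),\quad v^{-1}\lex w^{-1},\quad v^{-1}\rlex w^{-1}.
\]
Replacing $w$ by $w_0w$ reverses the word $w^{-1}$, and replacing it by $\ol w$ both reverses and complements that word. Hence $w\mapsto w_0w$ preserves $\prec$, and $w\mapsto\ol w$ reverses it. This section proves the following.

\begin{thm}\label{thm:hw}
The category $\cC_n$ is a highest weight category with poset $(S_n,\prec)$ and standard objects $\cS_w$.
\end{thm}

\subsection{Lower bounds}
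Let $T(w)$ be the span of the $u_D$ such that $D$ has the same column sums as $J(w)$. Then $T=\bigoplus_{w\in S_n}T(w)$ as a $\fb$-module, and $\cS_w\subset T(w)$. We begin with a direct proof of a triangularity property, which in \cite{W3} is deduced from \cite{W1,W2}.

\begin{lem}\label{lem:tri}
Every weight $v$ of $T(w)$ satisfies $v\preceq w$, and $T(w)_w=Ku_w$.
\end{lem}
\begin{proof}
Label the cell $(i,\ol j)$ by the pair $(i,j)$. A basis vector of $T(w)_v$ then corresponds to a set $D$ of pairs $i<j$ having the row sums of $I(v)$ and the column sums of $I(w)$. We show by induction on $n$ that either $v^{-1}\lex w^{-1}$, or $v=w$ and $D=I(w)$.

Let $k=w^{-1}(1)$. Then $I(w)$ contains every pair $(i,k)$ with $i<k$, and hence so does $D$. So for $i<k$ we have $\code(v)_i>0$ and $v(i)\ne1$. If $v^{-1}(1)>k$ we are done. Otherwise $v(k)=1$, and each of $D$, $I(v)$, $I(w)$ contains all pairs $(i,k)$ and no pair $(k,j)$. Delete the index $k$, renumber the others in order, and apply the induction hypothesis.

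The same statement for the complement of $D$, with $w_0v$ and $w_0w$, shows that $v^{-1}\rlex w^{-1}$ if $v\ne w$. Finally, $\ell(v)=|D|=\ell(w)$.
\end{proof}

For a finite dimensional weight module $M$, put
\[
r_w(M)=\dim\{\phi_w\circ f: f\in\Hom(M,T)\}.
\]
The same linear forms arise if $f$ runs only over $\Hom(M,T(w))$, and they vanish on all weight spaces except $M_w$. Clearly $r_w$ is additive on direct sums. Enumerate $S_n$ as $w_1,\dots,w_{n!}$ so that $w_k\succ w_l$ implies $k<l$. Let $M^k$ be the submodule generated by $M_{w_1},\dots,M_{w_k}$, with $M^0=0$.

\begin{lem}\label{lem:count}
We have $\dim M\ge\sum_w r_w(M)\,d_w$. If equality holds, then
\begin{enumerate}
\item $M^{n!}=M$, and $M^k/M^{k-1}$ is a direct sum of $r_{w_k}(M)$ copies of $\cS_{w_k}$;
\item each nonzero element of $M$ has nonzero image under some homomorphism $M\to T$.
\end{enumerate}
\end{lem}
\begin{proof}
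Let $w=w_k$ and $r=r_w(M)$. Choose $f_1,\dots,f_r:M\to T(w)$ such that the forms $\phi_w\circ f_i$ are linearly independent, and let $f=(f_1,\dots,f_r):M\to T(w)^{\oplus r}$. By Lemma \ref{lem:tri}, $f$ maps $M_w$ onto $(Ku_w)^{\oplus r}$ and kills $M_{w_l}$ for $l<k$. So $f$ induces a surjection $M^k/M^{k-1}\to\cS_w^{\oplus r}$. Summing over $k$ gives the inequality.

In the case of equality, $M^{n!}=M$ and all these surjections are bijective. This proves (1). It also proves (2), because $f$ kills no element of $M^k\smallsetminus M^{k-1}$.
\end{proof}

The next lemma is a weak form of the character formula of \cite{KP}, and a reader who accepts that formula may skip the proof. We use the case of Monk's rule which Knutson \cite{Knu} calls co-transition; for the corresponding modules, compare \cite[Proposition 5.1]{KP} and \cite[Lemma 3.3]{W2}.

\begin{lem}\label{lem:dw}
We have $d_w\ge\fS_w(1)$. Hence, by \eqref{eq:cauchy}, $\sum_wd_wd_{w_0w}\ge2^N$ and $\sum_wd_wd_{ww_0}\ge2^N$.
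\end{lem}
\begin{proof}
We use downward induction on $\ell(w)$; the case $w=w_0$ is clear. Let $w\ne w_0$, and let $i$ be least with $w(i)\ne\ol i$. Then $w(p)>w(i)$ for $p<i$, and the value $w(i)+1$ occurs at one of the positions $i+1,\dots,n$. So Monk's rule reads
\begin{equation}\label{eq:cotr}
x_i\fS_w=\sum_{q\in Q}\fS_{wt_{iq}},\qquad Q=\{q: i<q\le n,\ \ell(wt_{iq})=\ell(w)+1\}.
\end{equation}

The vectors $u_{pj}$ with $p<i$ span a submodule $V_{<i}$ of $V$. The first $i-1$ rows of $J(w)$ are full, so $u_w\wedge V_{<i}=0$, and therefore $\cS_w\wedge V_{<i}=0$. Put $M=\cS_w\otimes K_{\epsilon_i}$, where $\epsilon_i$ is the $i$-th unit vector. It follows that $f_q(s\otimes1)=s\wedge u_{i\ol q}$ defines a homomorphism $f_q:M\to T$ for each $q\in Q$.

Let $X=\{r>q:w(i)<w(r)<w(q)\}$. This is the set of $r$ with $(q,r)\in I(w)$ and $(i,r)\notin I(w)$. One obtains $I(wt_{iq})$ from $I(w)$ by replacing $(q,r)$ with $(i,r)$ for all $r\in X$ and adding $(i,q)$. Thus
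\[
f_q\bigl(e_{iq}^{|X|}u_w\otimes1\bigr)=\pm|X|!\;u_{wt_{iq}},
\]
and $r_{wt_{iq}}(M)\ge1$. Lemma \ref{lem:count}, the induction hypothesis and \eqref{eq:cotr} now give
$d_w=\dim M\ge\sum_{q\in Q}d_{wt_{iq}}\ge\fS_w(1)$.
\end{proof}

\subsection{An upper bound}
We now bound $\dim A$ by writing $A$ as a quotient of the symmetric algebra of $V$. The first step of the proof is the description of projective modules stated in \cite[Remark 4.3]{W4}. The second resembles the straightening of Feigin, Fourier and Littelmann \cite{FFL}. The third uses Stanley's transfer map \cite{Sta}, in the marked form of \cite{ABS}.

\begin{lem}\label{lem:upper}
We have $\dim A\le2^N$.
\end{lem}
\begin{proof}
Let $R=K[z_{ij}:(i,j)\in Y]$, with $e_{pq}$ acting as $\sum_jz_{pj}\,\partial/\partial z_{qj}$.

\emph{Step 1: there is a surjective $\fb$-homomorphism $\theta:R\to A$.}
Grading $R$ by the degrees in the separate columns decomposes it as a $\fb$-module. For $\lambda\in\Lambda_n$, let $R^\lambda$ be the summand of degree $\lambda_k$ in column $n-k$ for each $k<n$. It contains the vector $z^\lambda=\prod_{k<n}z_{k,n-k}^{\lambda_k}$ of weight $\lambda$. By the PBW theorem, $U=\bigoplus_y y\,U(\fh)$, where $y$ runs over the products
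\[
y=y_n\cdots y_3y_2,\qquad y_k=\prod_{i<k}e_{ik}^{a_{ik}}.
\]
The factors $y_2,\dots,y_{k-1}$ do not change the $k$-th entry of a weight, and $y_k$ lowers it by $\sum_ia_{ik}$. So if $\sum_ia_{ik}>\lambda_k$ for some $k$, then $y$ kills both $z^\lambda\in R$ and $p_\lambda\in A$.

For any other $y$, the only variable of row $k$ that can be present when $y_k$ is applied to $y_{k-1}\cdots y_2z^\lambda$ is $z_{k,n-k}$. Hence $yz^\lambda$ is a nonzero multiple of the monomial obtained from $z^\lambda$ by changing $a_{ik}$ factors $z_{k,n-k}$ into $z_{i,n-k}$, for all $i<k$. These vectors form a basis of $R^\lambda$. Therefore $R^\lambda=Uz^\lambda$, and whatever annihilates $z^\lambda$ annihilates $p_\lambda$. This gives a surjection $R^\lambda\to P_\lambda$. Add these maps over $\lambda\in\Lambda_n$, and send the remaining summands of $R$ to zero.

\emph{Step 2: a spanning set.}
Call a monomial $z_{p_1j_1}\cdots z_{p_mj_m}$ a \emph{chain in the $i\times j$ rectangle} if $p_1\le\dots\le p_m\le i$ and $j_1\le\dots\le j_m\le j$. Call it \emph{forbidden} if, for some $1\le i<n$, it is a chain in the $i\times(n-i)$ rectangle and $m=n-i+1$. We claim that $A$ is spanned by the images of the monomials which have no forbidden divisor.

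The ideal $\mathcal I=\{f\in R:\theta(fR)=0\}$ is $\fb$-stable, since $(xf)g=x(fg)-f(xg)$ for $x\in\fb$. Take a forbidden chain as above. Every weight of $z_{ij_1}\cdots z_{ij_m}R$ has $i$-th entry greater than $n-i$, so $z_{ij_1}\cdots z_{ij_m}\in\mathcal I$. Applying $e_{p_ki}$ once for each $k$ with $p_k<i$, we obtain a nonzero multiple of the permanent
\[
\sum_{\sigma\in S_m}z_{p_{\sigma(1)}j_1}\cdots z_{p_{\sigma(m)}j_m},
\]
which therefore lies in $\mathcal I$.

Order monomials lexicographically, with $z_{11}>z_{12}>\dots>z_{21}>z_{22}>\cdots$. A term of the permanent other than the given chain has a factor $z_{pj'}z_{p'j}$ with $p<p'$ and $j<j'$. Replacing this factor by $z_{pj}z_{p'j'}$ gives a larger term. Since no terms cancel, the chain is the leading monomial. So every multiple of a forbidden chain is congruent modulo $\mathcal I\subset\ker\theta$ to a combination of smaller monomials of the same degree. The claim follows.

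\emph{Step 3: counting.}
Let $\prod z_{ij}^{a_{ij}}$ have no forbidden divisor. For $(i,j)\in Y$, let $c_{ij}$ be the largest degree of a chain in the $i\times j$ rectangle which divides it. Then
\[
c_{ij}=a_{ij}+\max(c_{i-1,j},c_{i,j-1})\quad(c_{0j}=c_{i0}=0),\qquad c_{i,n-i}\le n-i .
\]
So the array $(c_{ij})$ determines the monomial, and it increases weakly along rows and columns. Consequently $(c_{ij}+i)$ is a semistandard tableau of shape $\rho$ with entries in $\{1,\dots,n\}$. By Weyl's dimension formula, the number of such tableaux is
\[
\prod_{1\le i<j\le n}\frac{\rho_i-\rho_j+j-i}{j-i}=2^N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hw}]
The algebra $A$ is finite dimensional by Lemma \ref{lem:upper}. Evaluation at $u_v$ embeds $\Hom(\cS_v,\cS_w)$ in $T(w)_v$, so axioms (1) and (2) of Definition \ref{def:hw} follow from Lemma \ref{lem:tri}.

The homomorphisms $A\to T$ are the maps $a\mapsto at$ with $t\in T$. So $r_w(A)$ is the rank of the bilinear form $(a,t)\mapsto\phi_w(at)$, which is $d_{w_0w}$ by \eqref{eq:forms}. Lemmas \ref{lem:upper}, \ref{lem:count} and \ref{lem:dw} give
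\begin{equation}\label{eq:A}
2^N\ \ge\ \dim A\ \ge\ \sum_wd_{w_0w}d_w\ \ge\ 2^N .
\end{equation}
Thus equality holds in Lemma \ref{lem:count} for $A$, and by additivity it holds for each summand $P_v$. Since $\Hom(P_v,T(w))=T(w)_v$, Lemma \ref{lem:tri} shows that $r_v(P_v)=1$ and that $r_w(P_v)=0$ unless $w\succeq v$. In the filtration of Lemma \ref{lem:count}(1), the top nonzero layer of $P_v$ is therefore $\cS_v$, and the others are sums of modules $\cS_w$ with $w\succ v$. This is axiom (3).
\end{proof}

Lemma \ref{lem:count}(2), applied to $A$, also gives the following.

\begin{cor}\label{cor:faithful}
The algebra $A$ has dimension $\sum_wd_wd_{w_0w}$ and acts faithfully on $T$.\hfill$\Box$
\end{cor}

\section{Ringel dual of $\cC_n$}\label{sec:dual}
We can now prove the main theorem of \cite{W3}.

\begin{thm}\label{thm:main}
The module $T$ is a full tilting object of $\cC_n$, and $a\mapsto a'$ is an isomorphism $A\to\End(T)$. Thus the Ringel dual of $\cC_n$ is equivalent to $\cC_n$. Under this equivalence, $F=\Hom(-,T)$ satisfies $F\cS_w\cong\cS_{w_0ww_0}$ for all $w\in S_n$.
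\end{thm}

Since $w\mapsto\ol w$ reverses $\prec$, the equivalence respects the posets as well as the standard objects. Proposition \ref{prop:ringel} then gives the symmetry of extension groups.

\begin{cor}
For $v,w\in S_n$ and $i\ge0$, we have $\Ext^i_{\cC_n}(\cS_w,\cS_v)\cong\Ext^i_{\cC_n}(\cS_{\ol v},\cS_{\ol w})$.\hfill$\Box$
\end{cor}

Put $\nabla_w=(\cS_{w_0w})^\dagger$. We first record the usual orthogonality of standard and costandard objects. Extensions are taken in $\cC_n$.

\begin{lem}\label{lem:orth}
For all $v,w\in S_n$, we have $\dim\Hom(\cS_v,\nabla_w)\le\delta_{vw}$ and $\Ext^1(\cS_v,\nabla_w)=0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:tri}, the weights of $\nabla_w$ are $\preceq w$, and $w$ occurs once. So $\Hom(\cS_v,\nabla_w)\subset(\nabla_w)_v$ vanishes unless $v\preceq w$, and it has dimension at most one if $v=w$. The space $\Ext^1(\cS_v,\nabla_w)$ is a quotient of $\Hom(\ker(P_v\to\cS_v),\nabla_w)$. By axiom (3), it therefore vanishes unless $v\prec w$.

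The duality $\dagger$ identifies these two spaces with the corresponding ones for $(\cS_{w_0w},\nabla_{w_0v})$. So they also vanish unless $w\preceq v$ and $w\prec v$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operators $x'$ are endomorphisms of $T$, so $r_w(T)\ge d_{ww_0}$ by \eqref{eq:forms}. Lemmas \ref{lem:count} and \ref{lem:dw} give
\begin{equation}\label{eq:T}
2^N=\dim T\ \ge\ \sum_wr_w(T)\,d_w\ \ge\ \sum_wd_{ww_0}d_w\ \ge\ 2^N .
\end{equation}
Hence $T$ is filtered by KP modules, with $\cS_w$ occurring $d_{ww_0}$ times. Since $T\cong T^\dagger$, it is also filtered by the modules $\nabla_w$, with $\nabla_w$ occurring $d_{\ol w}$ times. By Lemma \ref{lem:orth},
\begin{equation}\label{eq:hom}
\Ext^1(\cS_w,T)=0,\qquad\dim\Hom(\cS_w,T)\le d_{\ol w}.
\end{equation}
In particular $T$ is tilting. By Lemma \ref{lem:tri}, $T(w)$ has an indecomposable summand whose greatest weight is $w$. These $n!$ summands of $T$ are pairwise non-isomorphic, so $T$ is full by Proposition \ref{prop:ringel}.

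The two actions of $A$ on $T$ are conjugate under transposition. So the algebra homomorphism $A\to\End(T)$, $a\mapsto a'$, is injective by Corollary \ref{cor:faithful}. On the other hand, the KP filtration of $T$, the left exactness of $\Hom(-,T)$ and \eqref{eq:hom} give
\[
\dim\End(T)\le\sum_wd_{ww_0}\,d_{w_0ww_0}=\sum_vd_v\,d_{w_0v}=\dim A .
\]
Therefore $A\cong\End(T)$, and $\cC_n^\vee$ is identified with $\cC_n$.

Under this identification, $x\in U$ acts on $F\cS_w=\Hom(\cS_w,T)$ by $f\mapsto x'\circ f$. So $f\mapsto f(u_w)$ embeds $F\cS_w$ in $T$ as a submodule for the second action. The image contains $u_w$, because the inclusion $\cS_w\subset T$ belongs to $F\cS_w$. By \eqref{eq:transpose}, the image thus contains a copy of $\cS_{\ol w}$, and by \eqref{eq:hom} it is no larger. Hence $F\cS_w\cong\cS_{\ol w}$.
\end{proof}

\begin{rmk}
The character formula of \cite{KP} comes out as a by-product. Equality in \eqref{eq:T} forces $d_w=\fS_w(1)$ for all $w$. So equality holds in Lemma \ref{lem:count} for the module $M$ in the proof of Lemma \ref{lem:dw}, and $M$ is filtered by the $\cS_{wt_{iq}}$ ($q\in Q$), each occurring once. The characters $\ch(\cS_w)$ therefore satisfy the recursion \eqref{eq:cotr}. Since $\ch(\cS_{w_0})=x^\rho$, we conclude that $\ch(\cS_w)=\fS_w$.
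\end{rmk}

\end{document}
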